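\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The minimum number of matchings]{The minimum number of matchings in regular bipartite graphs, up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $d\geq 3$ we determine, up to a constant factor and for all $0\leq k\leq n$, the smallest number of $k$-matchings in a $d$--regular bipartite graph on $2n$ vertices. The answer is Csikv\'ari's lower bound multiplied by
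$$\max\left(1,\sqrt{\frac{n}{(n-k+1)\ln n}}\right).$$
In particular, the smallest number of perfect matchings has order
$$\sqrt{\frac{n}{\ln n}}\left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^n.$$
Thus both Schrijver's lower bound and the Schrijver--Valiant upper bound can be improved by unbounded factors.
\end{abstract}

\maketitle

\section{Introduction}

We fix an integer $d\geq 3$. All graphs are bipartite, and they may have multiple edges. The number of matchings of $G$ with $k$ edges is denoted by $m_k(G)$. Our starting point is the following classical bound.

\begin{Th}[A. Schrijver \cite{sch}; M. Voorhoeve \cite{vor} for $d=3$] \label{Schrijver}
A $d$--regular bipartite graph on $2n$ vertices has at least $s_d^n$ perfect matchings, where $s_d=(d-1)^{d-1}/d^{d-2}$.
\end{Th}

Schrijver and Valiant \cite{SV} showed that the average number of perfect matchings has order $\sqrt n\,s_d^n$, so the base $s_d$ is optimal. An extension of Theorem~\ref{Schrijver} to matchings of every size, the Lower Matching Conjecture, was proposed by Friedland, Krop and Markstr\"om \cite{FKM}. Csikv\'ari proved it in a stronger form. To state his result, put $p=k/n$ and
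$$\G_d(p)=\frac{1}{2}\left(p\ln \frac{d}{p}+(d-p)\ln \left(1-\frac{p}{d}\right)-2(1-p)\ln (1-p)\right),$$
$$p_{\mu}=\binom nk p^k(1-p)^{n-k}.$$

\begin{Th}[P. Csikv\'ari \cite{csi}] \label{Csikvari}
Every $d$--regular bipartite graph $G$ on $2n$ vertices satisfies
$$m_k(G)\geq p_{\mu}\exp(2n\G_d(p)).$$
For each $k<n$, some such graph exceeds this bound by a factor of at most $\sqrt{\frac{1-p/d}{1-p}}$.
\end{Th}

This determines the order of the minimum as long as $p$ stays away from $1$. As $p\to1$ the gap between the two bounds grows, and it reaches $\sqrt n$ for perfect matchings.

Lelarge \cite{lel} extended Theorem~\ref{Csikvari} to irregular graphs, and Gurvits and Leake \cite{GL} derived it from the theory of stable polynomials. For perfect matchings, Gurvits \cite{gur} improved Theorem~\ref{Schrijver} by the factor $\frac{d!}{d^d}(\frac d{d-1})^{d(d-1)}$; the multiplicative factor is also discussed in \cite{woo}. Upper bounds that are valid for all graphs, or for all graphs of given girth, can be found in \cite{AR,DJ}. To our knowledge, for fixed $d$ neither of the two theorems has been improved by a factor tending to infinity with $n$.

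We close the gap for all $k$.

\begin{Th} \label{main}
For every $d\geq 3$ there are constants $c_d,C_d>0$ with the following property. Let $n\geq d$, $0\leq k\leq n$, and
$$B(n,k)=\max\left(1,\sqrt{\frac{n}{(n-k+1)\ln n}}\right)p_{\mu}\exp(2n\G_d(p)).$$
Then every $d$--regular bipartite graph $G$ on $2n$ vertices satisfies
$$m_k(G)\geq c_dB(n,k),$$
and some simple $d$--regular bipartite graph $G$ on $2n$ vertices satisfies
$$m_k(G)\leq C_dB(n,k).$$
\end{Th}

\begin{Cor}
For fixed $d\geq3$, the minimum number of perfect matchings of a $d$--regular bipartite graph on $2n$ vertices is
$$\Theta\left(\sqrt{\frac n{\ln n}}\left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^n\right).$$
This holds both for simple graphs and for multigraphs.
\end{Cor}

A long cycle shows that the condition $d\geq3$ is necessary. We do not determine how the constants depend on $d$.
\bigskip

\textbf{Organization.} Section~\ref{prelim} introduces a function $D_G(q)$ which bounds from below the logarithm of the gain over Theorem~\ref{Csikvari}, where $q=1-p$. The upper bound of Theorem~\ref{main} is also proved there. Section~\ref{correlations} relates the derivative of $D_G$ to non-backtracking walks, and Section~\ref{gain} uses this to estimate $D_G$. Section~\ref{augment} treats matchings which miss very few vertices. Section~\ref{finish} puts the pieces together.
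\bigskip

\textbf{A guide to the proof.} The following picture may help, although the proofs do not rely on it. A cycle of length $\ell$ should add about $(p/(d-p))^{\ell}$ to $\ln m_k(G)$, as suggested by the loop expansion \cite{CC} and its connection with the graph zeta function \cite{WF}. A graph can avoid cycles up to length about $\ln n$. For larger even $\ell$ it has at least about $(d-1)^\ell/\ell$ closed non-backtracking walks, counted up to rotation and reversal. Summing $1/\ell$ over the even $\ell$ between $\ln n$ and $\min(n,1/q)$ gives the logarithm of the factor in Theorem~\ref{main}. A logarithm of similar origin appears in McKay's bound for spanning trees \cite{mck}.

We do not sum the loop expansion. Instead, we show that monomer correlations satisfy a random walk equation up to a small \emph{relative} error. On a first reading one may stop after Proposition~\ref{many}, which already improves Theorem~\ref{Schrijver} by a power of $n$. The rest of the paper is needed for the exact order.

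\section{Preliminaries and basic notions} \label{prelim}

The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $d$ unless we say otherwise. A walk is \emph{non-backtracking} if it never uses the same edge twice in succession. Sums over the neighbours of a vertex are taken with multiplicity.

\subsection{Weighted matchings}
Let $H$ have positive edge weights $w_e$. Put $w(M)=\prod_{e\in M}w_e$ and $Z(H)=\sum_Mw(M)$, where $M$ runs over the matchings of $H$. Let $\PP_H$ be the distribution $w(M)/Z(H)$. A vertex is \emph{free} if the matching does not cover it. One may also give each vertex a real \emph{activity}, and multiply $w(M)$ by the activities of the free vertices. All activities are $1$ unless stated otherwise.

\begin{Th}[Heilmann and Lieb \cite{HL}] \label{HL}
The polynomial $\sum_Mw(M)t^{|M|}$ has only real zeros. Moreover, for distinct vertices $a,b$ and arbitrary real activities,
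$$Z(H)Z(H-a-b)-Z(H-a)Z(H-b)=\sum_P(-1)^{|E(P)|+1}w(P)Z(H-V(P))^2,$$
where $P$ runs over the paths from $a$ to $b$.
\end{Th}

Write $x_e=\PP_H(e\in M)$ and $q_v=1-\sum_{e\ni v}x_e$. With an edge $e=ab$ we associate the four graphs
$$H_{00}=H-e,\quad H_{10}=H-a,\quad H_{01}=H-b,\quad H_{11}=H-a-b,$$
and we set $Z_{ij}=Z(H_{ij})$. Define
\begin{equation} \label{gamma}
\gamma_e=\ln\frac{Z_{00}Z_{11}}{Z_{10}Z_{01}}=\ln\frac{x_e(1-x_e)}{w_eq_aq_b}.
\end{equation}
Since $H$ is bipartite, Theorem~\ref{HL} applied to $H-e$ gives
\begin{equation} \label{paths}
Z_{00}Z_{11}-Z_{10}Z_{01}=\sum_{P\neq e}w(P)Z(H-V(P))^2\geq0
\end{equation}
for all real activities. In particular $\gamma_e\geq 0$.

\subsection{The entropy gap}
The matching polytope of $H$ consists of the vectors $\x=(x_e)$ with all $x_e\geq0$ and all $q_v\geq0$. Let $S(\x)$ be the largest entropy of a random matching with edge marginals $\x$. We use some standard facts on exponential families. The function $S$ is continuous on the polytope and smooth in its interior. At an interior point the maximum is attained by $\PP_H$ for a unique choice of the weights, and $\partial S/\partial x_e=-\ln w_e$. Whenever an interior point $\x$ is given, we use these weights.

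\begin{Def}
The \emph{Bethe entropy} and the \emph{entropy gap} are
$$S_B(\x)=\sum_e\big(-x_e\ln x_e+(1-x_e)\ln(1-x_e)\big)-\sum_vq_v\ln q_v,\qquad \Delta=S-S_B.$$
If $H$ has maximum degree at most $d$ and $0\leq q\leq1$, then $D_H(q)$ denotes the value of $\Delta$ at the constant vector $x_e=(1-q)/d$.
\end{Def}

The inequality $\Delta\geq0$ is a form of the results of Schrijver, Gurvits \cite{gur2} and Lelarge \cite{lel}. We need monotonicity as well.

\begin{Lemma} \label{monotone}
In the interior of the polytope, $\partial\Delta/\partial x_e=\gamma_e$. Hence $\Delta$ is non-negative and non-decreasing in each coordinate, and $D_H$ is non-increasing. If $H_1,\dots,H_l$ are vertex-disjoint subgraphs of $H$, then $D_H\geq\sum_iD_{H_i}$.
\end{Lemma}

\begin{proof}
For $e=ab$ we have $\partial S_B/\partial x_e=\ln\frac{q_aq_b}{x_e(1-x_e)}$, so the formula follows from \eqref{gamma}. For the rest, note that $\Delta$ is continuous, vanishes at $0$, ignores edges with $x_e=0$, and is additive over disjoint unions.
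\end{proof}

We pass from entropy to counting by the argument of \cite[Section 5]{csi}. It uses Hoeffding's theorem \cite{hoe}: a sum of $n$ independent indicators with integer mean $k$ equals $k$ with probability at least $p_\mu$.

\begin{Lemma} \label{coefficient}
Let $G$ be $d$--regular on $2n$ vertices. Let $\x$ be a point of its matching polytope with $\sum_ex_e=k\in\mathbb Z$, and let $Y$ be a set of vertices with $q_v=0$. Then at least $p_\mu e^{S(\x)}$ matchings of size $k$ cover $Y$. In particular,
\begin{equation} \label{transfer}
m_k(G)\geq p_\mu\exp\big(2n\G_d(p)+D_G(1-p)\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $b_i$ count the $i$-matchings covering $Y$, and let $f(t)=\sum b_it^i$. A random matching with marginals $\x$ covers $Y$, so Jensen's inequality gives $e^{S(\x)}\leq f(t)/t^k$ for all $t>0$. If $k$ is the smallest or the largest exponent in $f$, let $t$ tend to $0$ or $\infty$.

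Otherwise choose $t$ so that the distribution $b_it^i/f(t)$ has mean $k$. Theorem~\ref{HL}, with weights $u^{|e\cap Y|}$ and $u\to\infty$, shows that $f$ has only real zeros. So this is the distribution of a sum of $n$ independent indicators, and $b_kt^k/f(t)\geq p_\mu$. Finally, $S_B=2n\G_d(p)$ at the constant vector $p/d$.
\end{proof}

Call a vertex \emph{$r$-tree-like} if the ball of radius $r$ around it induces a tree.

\begin{Lemma} \label{treelike}
If $H$ has maximum degree at most $d$ and $r\geq1$, then at most $e^{Cr}D_H(1/2)$ vertices of $H$ are not $r$-tree-like.
\end{Lemma}

\begin{proof}
Consider a cycle of length $\ell\leq2r$ with constant marginals $x\in[\frac1{4d},\frac1{2d}]$. By symmetry its weights have a common value $w$, and $x\leq w\leq x(1-x)/(1-2x)^2\leq1$. By \eqref{paths}, $e^{\gamma_e}-1\geq(w/4)^\ell$. Integrating over $x$, we see that the cycle has $D(1/2)\geq e^{-Cr}$.

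Hence a maximal family of disjoint cycles of length at most $2r$ in $H$ has at most $e^{Cr}D_H(1/2)$ members. A vertex which is not $r$-tree-like is within distance $r$ of one of them.
\end{proof}

A graph $H$ on $m$ vertices is called \emph{thin} if $D_H(1/2)\leq\ln m$. By Lemma~\ref{treelike} we can fix constants $0<\alpha\leq1/10$ and $0<\alpha'\leq\alpha/4$ with the following property. If $H$ is thin, $m$ is large, $r=\lceil\alpha\log_2m\rceil$ and $r'=\lceil\alpha'\log_2m\rceil$, then
\begin{equation} \label{thin}
\begin{gathered}
\text{at most $\sqrt m$ vertices are not $r$-tree-like, and}\\
\text{at most $m^{\alpha/8}$ vertices are not $r'$-tree-like.}
\end{gathered}
\end{equation}
From now on $r$ and $r'$ have this meaning for the graph under discussion.

\subsection{Random graphs of large girth}
In the configuration model each vertex carries $d$ points, and the $dn$ points of one class are paired with those of the other class uniformly at random. The expected number of $k$-matchings is \cite{FKM}
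$$E_{n,k}=\binom nk^2d^{2k}\Big/\binom{dn}k.$$
Stirling's formula gives
\begin{align}
E_{n,k}&\asymp\sqrt{\frac n{n-k+1}}\;p_\mu\exp(2n\G_d(p))&&(0\leq k\leq n), \label{E1}\\
E_{n,n-j}&\asymp\frac{\sqrt n\,s_d^n}{j!^2}\left(\frac{(d-1)n^2}{d^2}\right)^j&&(0\leq j\leq\sqrt n). \label{E2}
\end{align}
We lower this expectation by conditioning on the absence of short cycles, in the spirit of \cite{RW}. For $k=0$ the next lemma is a known estimate, see \cite{MWW}. Its proof follows the local lemma method of \cite{ES,LS}.

\begin{Lemma} \label{girth}
Let $g=\lfloor c\ln n\rfloor$ with $c$ small enough, and let $\theta=p/(d-p)$. Condition the configuration model on containing $k$ given pairs which form a matching $M$. Then, uniformly in $k$, the probability that there is no cycle of length at most $2g$ is
$$\exp\left(-\sum_{\ell=1}^g\frac{(d-1)^{2\ell}}{2\ell}(1+\theta^{2\ell})+o(1)\right).$$
\end{Lemma}

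\begin{proof}
In this proof $\eps$ stands for any quantity bounded by $e^{Cg}/n$. Let $\pi$ be the random bijection between the remaining $dn-k$ points of the two classes. Contract the edges of $M$, and call the vertices of the contracted graph \emph{blocks}. Let $\mathcal F$ be the family of those sets of pairs which, together with some edges of $M$, form a cycle of length at most $2g$ with no chord in $M$. Such a cycle passes through distinct blocks. By shortcutting along chords, a cycle of length at most $2g$ exists if and only if $\pi$ contains a member of $\mathcal F$. Write $\PP(F)$ for $\PP(F\subseteq\pi)$.

Fix the positions of $i$ pairwise non-adjacent edges of $M$ on a rooted, oriented $2\ell$-cycle. Each of these edges, with the two points used at its ends, can be chosen in $k(d-1)^2$ ways. Each other vertex, with its two points, can be chosen in $(d-1)(dn-2k)$ ways. Since $2\ell-i$ pairs of $\pi$ are needed, the expected number of such cycles is $(d-1)^{2\ell}\theta^i(1-\theta)^{2\ell-2i}+\eps$. The matrix $\left(\begin{smallmatrix}1-\theta&\theta\\1&0\end{smallmatrix}\right)$ has eigenvalues $1$ and $-\theta$, so summing over the positions gives
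\begin{equation} \label{mean}
\sum_{F\in\mathcal F}\PP(F)=\sum_{\ell=1}^g\frac{(d-1)^{2\ell}}{2\ell}(1+\theta^{2\ell})+\eps.
\end{equation}
The members using a given point contribute $\eps$ to this sum.

For a partial bijection $F$, obtain $\pi_F$ from $\pi$ by inserting the pairs of $F$ one at a time, each time joining the two abandoned partners. Then $\pi_F$ is uniform among the bijections containing $F$, and it retains every pair of $\pi$ which shares no point with $F$. For $\mathcal S\subseteq\mathcal F$ let $A_{\mathcal S}$ be the event that $\pi$ contains no member of $\mathcal S$. The coupling shows that $\PP(F\mid A_{\mathcal S})\leq\PP(F)$ if no member of $\mathcal S$ shares a point with $F$.

For general $\mathcal S$, let $\mathcal S_1$ consist of the members sharing a point with $F$, and let $\mathcal S_2=\mathcal S\setminus\mathcal S_1$. Induction on $|\mathcal S|$ gives, for all partial bijections $F$ with at most $10g$ pairs,
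\begin{equation} \label{spread}
\PP(F\mid A_{\mathcal S})\leq\frac{\PP(F)}{1-\sum_{F'\in\mathcal S_1}\PP(F'\mid A_{\mathcal S_2})}\leq(1+\eps)\PP(F)\leq2\PP(F).
\end{equation}

Now let $F\in\mathcal F\setminus\mathcal S$, and condition on $A_{\mathcal S}$. With probability $1-\eps$, the balls of radius $2g+1$ around the blocks of $F$ in the contracted graph are disjoint, pairwise non-adjacent trees. Indeed, a failure is witnessed by $i\leq4g+3$ pairs involving at most $i-1$ further blocks, and \eqref{spread} applies.

On this event, deleting the pairs at the points of $F$ splits the balls into trees. In $\pi_F$, the trees containing the blocks of $F$ are linked into a ring, and the others are joined in twos by single edges. So the only new cycle of length at most $2g$ is that of $F$. Thus $\PP(A_{\mathcal S}\mid F)\geq(1-\eps)\PP(A_{\mathcal S})$. Together with \eqref{spread}, this gives $\PP(F\mid A_{\mathcal S})=(1+\eps)\PP(F)$. Exclude the members of $\mathcal F$ one after another and use \eqref{mean}.
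\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
We may assume that $n$ is large. Apply Lemma~\ref{girth} with $k$ and with $0$. This gives
$$\E(m_k\mid\text{girth}>2g)=E_{n,k}\exp\left(-\sum_{\ell=1}^g\frac{((d-1)\theta)^{2\ell}}{2\ell}+o(1)\right).$$
We have $((d-1)\theta)^{2\ell}\geq1-3\ell(1-p)$. Keeping only the terms with $\ell\leq n/(n-k+1)$, we find that the sum is at least $\frac12\ln\min(\ln n,\frac n{n-k+1})-C$. By \eqref{E1}, the conditional expectation is $O(B(n,k))$. A graph of girth greater than $2$ is simple.
\end{proof}

\section{Monomer correlations and non-backtracking walks} \label{correlations}

Let $H$ be a weighted graph. Put $\sigma_{zv}=1$ if $z$ and $v$ lie in different classes, and $\sigma_{zv}=-1$ otherwise. Define
$$K(z,v)=\sigma_{zv}\left(\frac{Z(H)Z(H-z-v)}{Z(H-z)Z(H-v)}-1\right)\quad(z\neq v),\qquad K(z,z)=1.$$
This kernel is symmetric, and it is non-negative by Theorem~\ref{HL}. With the convention that a deleted vertex is not free,
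\begin{equation} \label{Kprob}
\PP_{H-v}(z\text{ is free})=q_z(1+\sigma_{zv}K(z,v)).
\end{equation}
The difference between the numbers of free vertices in the two classes is the same for all matchings, and it changes by one when $v$ is deleted. Therefore
\begin{equation} \label{sumrule}
\sum_zq_zK(z,v)=1\qquad\text{for every }v.
\end{equation}

\subsection{An approximate random walk equation}
Part (a) below is the key estimate. It is an instance of the discriminant inequality for Rayleigh differences of stable polynomials, see \cite{bra,WW}.

\begin{Lemma} \label{equation}
Fix a vertex $z$ and let $\phi=K(z,\cdot)$. For an edge $f=ab$ let $u_{ij}=\PP_{H_{ij}}(z\text{ is free})$ and $\kappa=u_{00}+u_{11}-u_{10}-u_{01}$.

\noindent (a) We have $|\kappa|\leq\sqrt{\gamma_f}\,|u_{10}-u_{01}|=\sqrt{\gamma_f}\,q_z(\phi(a)+\phi(b))$.

\noindent (b) If $x_f\leq1/2$, then $\phi(a)\geq x_f(1-\sqrt{\gamma_f})(\phi(a)+\phi(b))$.

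\noindent (c) If $x_f<1/2$ for all edges $f$ at $a$, then
$$\sum_{f=ab}\frac{x_f(1-x_f)}{1-2x_f}\big(\phi(b)-\phi(a)+\eps_f\big)=q_a\phi(a)-\one_{a=z},$$
where $|\eps_f|\leq\sqrt{\gamma_f}\,(\phi(a)+\phi(b))$.
\end{Lemma}

\begin{proof}
By \eqref{Kprob}, the number $L=\sigma_{za}(u_{10}-u_{01})$ equals $q_z(\phi(a)+\phi(b))$.

(a) Giving $z$ the activity $1-1/y$ multiplies $Z_{ij}$ by $1-u_{ij}/y$. So by \eqref{paths},
$$e^{\gamma_f}(y-u_{00})(y-u_{11})\geq(y-u_{10})(y-u_{01})$$
for all real $y$. Bound the product on the left by the square of the mean of its two factors, and shift $y$ by $(u_{10}+u_{01})/2$. We get $e^{\gamma_f}(y-\kappa/2)^2\geq y^2-L^2/4$ for all $y$. The discriminant condition reads $\kappa^2\leq(1-e^{-\gamma_f})L^2$, and this is at most $\gamma_fL^2$.

(b) We have $q_z=(1-x_f)u_{00}+x_fu_{11}$. Also $\sigma_{za}(u_{10}-u_{00})\geq0$, by \eqref{Kprob} for $H-f$. Hence
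$$q_z\phi(a)=\sigma_{za}(u_{10}-q_z)\geq x_f\sigma_{za}(2u_{10}-u_{00}-u_{11})\geq x_f(L-|\kappa|).$$

(c) Let $\partial$ be the derivative with respect to the activity of $z$, taken at $1$. Then
$$\partial x_f=x_f(1-x_f)(u_{11}-u_{00}),\qquad\partial q_a=q_z\big(\sigma_{za}q_a\phi(a)+\one_{a=z}\big).$$
Furthermore,
$$(1-2x_f)(u_{11}-u_{00})=u_{10}+u_{01}-2q_z+\kappa=-\sigma_{za}q_z(\phi(b)-\phi(a))+\kappa.$$
Substitute these into $\partial q_a+\sum_{f\ni a}\partial x_f=0$, and use (a).
\end{proof}

\subsection{Cutting an edge}
Let $e=st$. Form $H_e$ by deleting $e$ and attaching new leaves $s^*$ to $s$ and $t^*$ to $t$. With $\theta_e=x_e/(1-x_e)$, give the edges $ss^*$ and $tt^*$ the weights $\theta_eZ_{00}/Z_{10}$ and $\theta_eZ_{00}/Z_{01}$. Let $K_e$ be the kernel of $H_e$, and mark its other parameters with a prime.

\begin{Lemma} \label{cut}
We have $K_e(s^*,t^*)=x_e^2(e^{\gamma_e}-1)$. Suppose that $\frac1{4d}\leq x_e\leq\frac12$ and that $\gamma_e$ is small enough. Then the new edges have marginals $x_e+O(\gamma_e)$, and for all vertices $v$ and edges $f\neq e$ of $H$,
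$$x'_f=x_f+O(\gamma_e),\qquad q'_v=(1+O(\sqrt{\gamma_e}))q_v,$$
\begin{equation} \label{cutK}
K_e(s^*,v)+K_e(t^*,v)=(1+O(\sqrt{\gamma_e}))\,x_e\big(K(s,v)+K(t,v)\big).
\end{equation}
\end{Lemma}

\begin{proof}
The states $00,10,01,11$ of the two new edges have probabilities proportional to $1,\theta_e,\theta_e,\theta_e^2e^{\gamma_e}$. This gives $K_e(s^*,t^*)$ and the marginals of the new edges. In state $ij$ the rest of the matching has law $\PP_{H_{ij}}$.

Consider an event with probabilities $u_{ij}$ in the four states, and put $\kappa=u_{00}+u_{11}-u_{10}-u_{01}$. Its probability in $H_e$ is
$$(1+O(\gamma_e))\big((1-x_e)u_{00}+x_eu_{11}-x_e(1-x_e)\kappa\big).$$
For the event that $v$ is free, Lemma~\ref{equation}(a) gives $|\kappa|\leq\sqrt{\gamma_e}(u_{10}+u_{01})=O(\sqrt{\gamma_e}\,q_v')$. For the event $f\in M$ we have $\kappa=\partial\gamma_e/\partial\ln w_f$. By \eqref{paths}, $e^{\gamma_e}-1$ is a ratio of two polynomials in $w_f$ of degree at most $2$ with non-negative coefficients. Hence $|\kappa|\leq2(1-e^{-\gamma_e})\leq2\gamma_e$. This proves the estimates for $q_v'$ and $x_f'$.

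Finally, take again the event that $v$ is free. Its probabilities in $H_e-s^*$ and $H_e-t^*$ are $(1-x_e)u_{00}+x_eu_{01}$ and $(1-x_e)u_{00}+x_eu_{10}$. Subtracting and using \eqref{Kprob}, we obtain
$$q_v'\big(K_e(s^*,v)+K_e(t^*,v)\big)=x_e|u_{10}-u_{01}|=x_eq_v\big(K(s,v)+K(t,v)\big).$$
This gives \eqref{cutK}.
\end{proof}

Now fix $x\in[\frac1{2d},\frac1d]$ and a sufficiently small $\eta>0$, and put $\theta=x/(1-x)$. An edge $f$ of $H$ is \emph{good} if $|x_f-x|\leq\eta$ and $\gamma_f\leq\eta^4$. A vertex of $H$ is \emph{good} if it has degree $d$ and all its edges are good. By the good vertices of $H_e$ we mean those of $H$.

\begin{Prop} \label{walks}
There is a number $\zeta=\theta-C\eta$ for which the following holds, with $\rho=(d-1)\zeta\leq1$. Let $\phi$ be either $K(z,\cdot)$ on $H$, or $K_e(z,\cdot)$ on $H_e$ for a good edge $e$.

\noindent (a) At every good vertex $a$,
$$\sum_{b\sim a}\phi(b)\leq(\zeta^{-1}+(d-1)\zeta)\phi(a).$$

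\noindent (b) Let $v_0,v_1,\dots$ be a non-backtracking random walk with a prescribed first edge and with $v_1$ good. Let $I_i$ be the indicator that $v_1,\dots,v_i$ are good. Then
$$\E\,I_i\phi(v_i)\leq\rho^{-i}(1+\zeta^{-1})\phi(v_0).$$

\noindent (c) Orient a good edge $e$. Let $W$ run over the closed non-backtracking walks of $H$ which start with this oriented edge, use $e$ only once, and visit only good vertices. Then
$$\sum_W\zeta^{|W|}\leq(1+O(\eta))\,x(1-x)\gamma_e.$$
\end{Prop}

\begin{proof}
By Lemma~\ref{cut} and \eqref{gamma}, in both graphs every edge at a good vertex has marginal $x+O(\eta)$ and $\gamma=O(\eta^2)$; on a pendant edge $\gamma=0$. For such an edge $ab$, Lemma~\ref{equation}(b) gives
\begin{equation} \label{harnack}
\zeta\phi(a)\leq\phi(b)\leq\zeta^{-1}\phi(a),
\end{equation}
provided that $C$ is large. Since $x\leq1/3$, Lemma~\ref{equation}(c) now gives
$$\sum_{b\sim a}\phi(b)\leq\left(d+\frac{(1-dx)(1-2x)}{x(1-x)}+O(\eta)\right)\phi(a)=\big(\theta^{-1}+(d-1)\theta+O(\eta)\big)\phi(a).$$
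The function $1/y+(d-1)y$ has derivative at most $-2$ on $(0,\frac1{d-1}]$. So (a) holds for large $C$.

For an edge directed from $a$ to $b$, put $h(a\to b)=\phi(b)-\zeta\phi(a)$. If $a$ or $b$ is good, then $0\leq h(a\to b)\leq(\zeta^{-1}-\zeta)\phi(a)$ by \eqref{harnack}. If a directed edge $f$ ends in a good vertex, then (a) says that
\begin{equation} \label{super}
h(f)\geq\zeta\sum_{f'}h(f'),
\end{equation}
where $f'$ runs over the $d-1$ non-backtracking continuations of $f$. Iterating, we get $\E\,I_{i-1}h(v_{i-1}\to v_i)\leq\rho^{-i}h(v_0\to v_1)$. Thus
$$\E\,I_i\phi(v_i)\leq\rho^{-i}(\zeta^{-1}-\zeta)\phi(v_0)+\zeta\,\E\,I_{i-1}\phi(v_{i-1}),$$
and (b) follows by induction.

For (c), let $e$ be oriented from $s$ to $t$, and take $\phi=K_e(s^*,\cdot)$. Each $W$ gives a non-backtracking walk from $t^*$ to $s^*$ in $H_e$ with $|W|$ inner vertices, all of them good. So iterating \eqref{super} yields
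$$(\zeta^{-1}-\zeta)\phi(t^*)\geq h(t^*\to t)\geq h(s\to s^*)\sum_W\zeta^{|W|}.$$
Here $\phi(t^*)=(1+O(\eta))x^2\gamma_e$. Also $\phi(s^*)=1$ and $\phi(s)=1/q'_{s^*}-1=\theta+O(\eta)$, so $h(s\to s^*)=1-\theta^2+O(\eta)$. Since $x^2/\theta=x(1-x)$, we get (c).
\end{proof}

\section{Lower bounds on the entropy gap} \label{gain}

\subsection{Counting closed walks}
The first bound needs no assumption on expansion.

\begin{Prop} \label{many}
Let $H$ have $m\geq2$ vertices and maximum degree at most $d$. Let $m^{-\alpha/5}\leq q\leq1$, and suppose that at most $q^3m$ vertices have degree less than $d$. Then
$$D_H(q)\geq\frac12\ln\frac1{q\ln m}-C.$$
\end{Prop}

\begin{proof}
We may assume that $m$ is large, $q\leq1/\ln m$, and $H$ is thin. Give all edges the marginal $x=(1-q)/d$, and put $\Gamma=\sum_e\gamma_e$, so that $-D_H'(q)=\Gamma/d$. The hypotheses remain true when $q$ increases. So it suffices to prove
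\begin{equation} \label{slope}
\Gamma/d\geq\frac1{2q}-C\ln m
\end{equation}
and to integrate up to $1/\ln m$. We may assume that $\Gamma\leq d/q$.

Take $\eta=q^2$. At most $dq^{-9}$ edges are not good. By \eqref{thin}, the set $X$ of vertices which are not good or not $r$-tree-like has size $O(q^3m)$.

Let $C\ln m\leq l\leq q^{-2}$. Run a non-backtracking random walk for $l$ steps from a uniform vertex, stopping it if it meets $X$. At any given time it is at any given vertex with probability at most $1/m$. So it meets $X$ with probability $O(q)$. A return to an $r$-tree-like vertex takes more than $r$ steps, and its last $r$ steps are forced. So the walk avoids $X$ and repeats a vertex with probability at most $l^22^{-r}\leq q$. Therefore there are $(1-O(q))md(d-1)^{l-1}$ directed paths of length $l$ avoiding $X$.

The sizes of the two classes differ by at most $q^3m$, so there are at most $(1+O(q))m^2/2$ possible ordered pairs of endpoints. By the Cauchy--Schwarz inequality, there are at least
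$$2(1-O(q))d^2(d-1)^{2l-2}$$
ordered pairs of distinct such paths with the same start and the same end. The pairs of equal paths are absorbed in the error term, because $l\geq C\ln m$.

Remove the common initial and final segments of such a pair, of lengths $i$ and $j$. Follow the rest of the first path and return along the rest of the second. This is a closed non-backtracking walk of length $2(l-i-j)$. It uses its first edge only once, since neither path revisits the branching vertex. Let $N_\ell$ be the number of walks of length $\ell$ in Proposition~\ref{walks}(c), summed over all oriented good edges. A removed segment of length $i$ can be restored in at most $t_i$ ways, where $t_0=1$ and $t_i=(d-2)(d-1)^{i-1}$ for $i\geq1$. Hence
$$\sum_{i+j<l}t_it_jN_{2(l-i-j)}\geq2(1-O(q))d^2(d-1)^{2l-2}.$$
Multiply by $\zeta^{2l}$ and sum over $l$. We have $\sum_it_i\zeta^{2i}\leq d/(d-1)$ and $1-\rho=q/(1-x)+O(q^2)$. It follows that
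$$\sum_\ell N_\ell\zeta^\ell\geq2(1-O(q))\sum_{C\ln m\leq l\leq q^{-2}}\rho^{2l}\geq\frac{1-x}q-O(\ln m).$$
By Proposition~\ref{walks}(c), the left side is at most $2(1+O(q^2))x(1-x)\Gamma$. Since $x\leq1/d$, this proves \eqref{slope}.
\end{proof}

\subsection{Graphs with few large eigenvalues}
For smaller $q$ the relevant walks are so long that the errors would accumulate. We therefore follow them only for a short time, and then use the exact identity \eqref{sumrule}.

From now on $G$ is $d$--regular on $N=2n$ vertices. Let $P=\frac12(I+A/d)$, where $A$ is the adjacency matrix. This is the transition matrix of the lazy random walk, and its eigenvalues lie in $[0,1]$.

\begin{Prop} \label{fewer}
Fix $0<\delta\leq\alpha/10$, an integer $R\geq1$ and $\eps>0$. Let $G$ be thin, let $N$ be large, and suppose that at most $R$ eigenvalues of $P$ exceed $1-N^{-\delta}$. Then for $N^{15\delta-1}\leq q_1\leq q_2\leq N^{-3\delta}$,
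$$D_G(q_1)-D_G(q_2)\geq\left(\frac12-\eps\right)\ln\frac{q_2}{q_1}-O_{\delta,R,\eps}(1).$$
If $R=1$, the same holds with $\eps=0$.
\end{Prop}

\begin{proof}
In this proof $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\delta,R,\eps$, but $C$ does not. It is enough to prove the statement for small $\eps$, with $C\sqrt R\,\eps$ in place of $\eps$. Put
$$T=\lceil N^{2\delta}\rceil,\qquad\eta=N^{-3\delta},\qquad L=N^{\delta/4}.$$
Let $\Pi$ be the orthogonal projection onto the eigenspaces of the eigenvalues above $1-N^{-\delta}$. Then $\|P^T(I-\Pi)\|\leq\exp(-N^\delta)$. For a directed edge $\vec e$, let $\mu_{\vec e}$ be the law of the endpoint of an $r$-step non-backtracking random walk starting with $\vec e$.
\medskip

\emph{Step 1: a set of edges from which the walks look alike.} The vectors $\Psi(v)=\sqrt N\,\Pi\one_v$ lie in a space of dimension at most $R$, and at least half of them satisfy $\|\Psi(v)\|_2^2\leq2R$. By the pigeonhole principle there is a vertex $o$ with $\|\Psi(o)\|_2^2\leq2R$ such that $\|\Psi(v)-\Psi(o)\|_2\leq\eps/2$ for $\Omega(N)$ vertices $v$.

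The average of $\|\Psi(a)-\Psi(b)\|_2^2$ over the edges $ab$ is at most $4RN^{-\delta}$. So along an $r$-step walk from a uniform directed edge, $\Psi$ changes by $o(1)$ in expectation. Hence there is a set $U$ of $\Omega(N)$ edges such that, for both orientations of every $e\in U$,
\begin{equation} \label{alike}
\|\Pi(\mu_{\vec e}-\one_o)\|_2\leq\eps/\sqrt N.
\end{equation}
Put $\omega=\eps|U|/|E(G)|$. If $R=1$, then $\Pi$ projects onto the constants, and we take instead $U=E(G)$, $\eps=0$ and $\omega=1$.
\medskip

\emph{Step 2: a path in the polytope.} Let $y_e=q/d$ for $e\in U$ and $y_e=\omega q/d$ otherwise. Let $\x(q)$ have coordinates $1/d-y_e$. By Lemma~\ref{monotone},
$$D_G(q)\leq\Delta(\x(q))\leq D_G(\omega q),\qquad-q\frac{\partial}{\partial q}\Delta(\x(q))=\sum_ey_e\gamma_e.$$
Since $\omega=\Omega(1)$, it suffices to show for $q_1\leq q\leq q_2$ that
\begin{equation} \label{goal}
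\sum_ey_e\gamma_e\geq\frac12-C\sqrt R\,\eps-O(N^{-\delta/8}).
\end{equation}
We may assume that the left side is at most $1/2$. Define good edges using $x=1/d$ and $\eta$. Let $X$ be the set of vertices which are not good or not $r$-tree-like. Then
$$|X|=O(q^{-1}\eta^{-4}+\sqrt N)=O(N^{1-3\delta}).$$

Starting with $\vec e$, make $r$ non-backtracking steps and then $T$ lazy steps. Let $b_{\vec e}$ be the probability that this walk meets $X$, or that its lazy part meets an endpoint of $e$. If $\vec e$ starts at an $r$-tree-like vertex, then $\|\mu_{\vec e}\|_\infty\leq2^{1-r}$. So the average of $b_{\vec e}$ is $O(T|X|/N+T2^{-r})=O(N^{-\delta})$. Call $e\in U$ \emph{typical} if $b_{\vec e}\leq N^{-\delta/2}$ for both orientations. All but $O(N^{1-\delta/2})$ edges of $U$ are typical, and the endpoints of a typical edge are outside $X$.
\medskip

\emph{Step 3: a common minorant.} Let $Q$ be $P$ with the rows and columns of $X$ replaced by zeros. Put $\eps'=\eps+2N^{-\delta/8}$ and
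$$\xi=\min(P^T\one_o,L/N),\qquad\nu(v)=\left(Q^T\xi(v)-\frac{\eps'}{\sqrt N}\|P^T\one_v\|_2\right)_+.$$
The truncation defining $\xi$ loses mass at most $\frac NL\|P^T\one_o\|_2^2=O(1/L)$. Applying $Q^T$ loses mass at most $(T+1)|X|L/N$. Also $\sum_v\|P^T\one_v\|_2^2\leq R+1$. Therefore
\begin{equation} \label{mass}
\|\nu\|_1\geq1-C\sqrt R\,\eps-O(N^{-\delta/8}).
\end{equation}

Let $\vec e$ be an orientation of a typical edge $e=st$. Let $\mu'$ be the part of $\mu_{\vec e}$ coming from walks which avoid $X$. Suppose that $\phi\geq0$ satisfies
\begin{equation} \label{hyp}
P\phi\leq(1+O(\eta))\phi+2\cdot\one_{\{s,t\}}\quad\text{outside }X.
\end{equation}
We claim that
\begin{equation} \label{minor}
\langle\nu,\phi\rangle\leq(1+O(N^{-\delta}))\langle\mu',\phi\rangle+O(TL/N).
\end{equation}
Let $\mu''$ arise from $\mu'$ by $T$ lazy steps, killed on $X\cup\{s,t\}$. By \eqref{hyp}, $\langle\mu'',\phi\rangle\leq(1+O(T\eta))\langle\mu',\phi\rangle$. The vector $P^T\mu_{\vec e}-\mu''$ is non-negative and has mass $b_{\vec e}$. Put $\xi'=\min(\xi,\mu'')$. Then
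$$0\leq\xi-\xi'\leq|P^T(\one_o-\mu_{\vec e})|+\min(L/N,P^T\mu_{\vec e}-\mu'').$$
The last term has $\ell^2$-norm at most $\sqrt{Lb_{\vec e}/N}$, so \eqref{alike} gives $\|\xi-\xi'\|_2\leq\eps'/\sqrt N$. As $Q^T\leq P^T$ entrywise, the Cauchy--Schwarz inequality yields $\nu\leq Q^T\xi'$. Finally, \eqref{hyp} and $\xi'\leq L/N$ give
$$\langle Q^T\xi',\phi\rangle\leq(1+O(T\eta))\langle\xi',\phi\rangle+O(TL/N).$$
Since $\xi'\leq\mu''$, this proves \eqref{minor}.
\medskip

\emph{Step 4: summation.} Let $e=st$ be typical and oriented from $s$ to $t$. The restriction of $\phi=K_e(s^*,\cdot)$ to $V(G)$ satisfies \eqref{hyp}. Away from $s$ and $t$ this is Proposition~\ref{walks}(a). At $s$ and $t$ it holds because $\phi\leq1/q'_{s^*}\leq2$ by \eqref{sumrule}.

As $s$ is $r$-tree-like, the walk defining $\mu_{\vec e}$ can be viewed as a walk in $G_e$ starting with $t^*\to t$. So Proposition~\ref{walks}(b) and Lemma~\ref{cut} give $\langle\mu',\phi\rangle\leq(1+O(r\eta))\gamma_e/d$. Apply \eqref{minor}, add the same inequality for the opposite orientation, and use \eqref{cutK}. The result is
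\begin{equation} \label{one}
\langle\nu,K(s,\cdot)+K(t,\cdot)\rangle\leq(2+O(N^{-\delta}))\gamma_e+O(TL/N).
\end{equation}
The same reasoning in $G$ itself gives, for every vertex $z$,
\begin{equation} \label{two}
\langle\nu,K(z,\cdot)\rangle\leq2d\,K(z,s)+O(TL/N).
\end{equation}

Since $q_v=\sum_{e\ni v}y_e$, the identity \eqref{sumrule} becomes
\begin{equation} \label{three}
\sum_{e=st}y_e\big(K(s,v)+K(t,v)\big)=1\qquad\text{for every }v.
\end{equation}
Let $\Sigma'$ and $\Sigma''$ be the sums of $y_e$ over the typical edges and over all other edges. Then $\Sigma''/\Sigma'\leq\eps+O(N^{-\delta/2})$ and $\Sigma'TL/N=O(N^{-\delta/2})$. Summing \eqref{two} over the typical edges with weights $y_e$, and using \eqref{three}, we get $\langle\nu,K(z,\cdot)\rangle\leq3d/\Sigma'$ for all $z$.

Now integrate \eqref{three} against $\nu$. Use \eqref{one} for the typical edges and the last bound for the others. This gives
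$$\|\nu\|_1\leq2\sum_ey_e\gamma_e+6d\eps+O(N^{-\delta/2}).$$
Together with \eqref{mass}, this proves \eqref{goal}.
\end{proof}

\section{Almost perfect matchings in expanders} \label{augment}

Proposition~\ref{fewer} stops when a small power of $N$ vertices are free. We cover the remaining range by counting augmenting paths. This is a standard way to compare consecutive matching numbers, see Jerrum and Sinclair \cite{JS}, but here we need the asymptotically exact constant. Put
$$\delta_0=\alpha'/50,\qquad J=J(N)=\lceil N^{16\delta_0}\rceil.$$

\begin{Prop} \label{switch}
Let $G$ be thin, let $N$ be large, and suppose that only one eigenvalue of $P$ exceeds $1-N^{-\delta_0}$. Let $a_j$ be the number of matchings of size $n-j$ all of whose free vertices are $r$-tree-like. Then for $1\leq j\leq J$,
$$a_{j-1}\geq(1-O(1/J))\frac{d^2j^2}{(d-1)n^2}\,a_j.$$
\end{Prop}

\begin{proof}
We may assume that $a_j>0$. Put
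$$\omega=\frac{na_{j-1}}{dja_j},\qquad\pi_*=\frac{dj}{(d-1)n+j},\qquad T=\lceil N^{2\delta_0}\rceil.$$
It suffices to prove $\omega\geq(1-O(1/J))\pi_*$, so we may assume that $\omega\leq\pi_*$.

Let $V_1,V_2$ be the classes of $G$, and choose $M$ uniformly among the matchings counted by $a_j$. Contract each edge of $M$ to an \emph{ordinary} node. Pair the free vertices of $V_1$ with those of $V_2$ in any way, and merge each pair into a \emph{special} node. Direct the edges outside $M$ from $V_1$ to $V_2$. Ordinary nodes then have in- and out-degree $d-1$, and special nodes have in- and out-degree $d$. The random walk $Q$ on this digraph has stationary distribution $\pi$ proportional to the degrees, and the special nodes have total mass $\pi_*$.

A function $f$ on the nodes lifts to a function on $V(G)$ with the same sum of squared differences along the edges. So if $f$ has $\pi$-mean zero, then $\langle f,(I-Q)f\rangle_\pi\geq cN^{-\delta_0}\|f\|_\pi^2$. Also
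$$\|\tfrac12(I+Q)f\|_\pi^2\leq\|f\|_\pi^2-\tfrac12\langle f,(I-Q)f\rangle_\pi.$$
Hence, after $T$ or more steps from any node, the lazy walk $\frac12(I+Q)$ is at each node $u$ with probability $(1+O(1/N))\pi(u)$.

Run the lazy walk $u_0,\dots,u_{3T}$ from a uniform special node. A step along an arc will be called a \emph{move}. A matching counted by $a_{j-1}$ arises in at most $n(d-1)^\ell$ ways by augmenting along a path with $2\ell+1$ edges. The first $\ell+1$ moves trace a given augmenting path of this length with probability $1/(jd(d-1)^\ell)$. Averaging over $M$, we find for every $\ell$ that
\begin{equation} \label{aug}
\PP(\text{the first $\ell+1$ moves trace an augmenting path})\leq\omega.
\end{equation}
This remains true after conditioning on the times of the moves.

Call a move an \emph{accident} if it enters a special node or a node visited earlier. We claim that an accident occurs with probability at most
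\begin{equation} \label{accident}
\beta=3T\omega+CT^2N^{-\alpha'/2}.
\end{equation}
If the first accident enters a special node, it completes an augmenting path. By \eqref{aug} this has probability at most $3T\omega$.

Otherwise, up to the first accident the moves describe a non-backtracking walk in $G$ from an $r$-tree-like vertex. During the first $\lfloor r/4\rfloor$ moves all its vertices are $r'$-tree-like. After these moves each node has probability at most $2^{-\lfloor r/4\rfloor}$. This bound persists while the walk stays among the ordinary nodes, since their in-degree is $d-1$. By \eqref{thin}, the walk meets a vertex which is not $r'$-tree-like with probability $O(TN^{\alpha/8-\alpha/4})$. In a return to an $r'$-tree-like vertex the last $\lfloor r'/2\rfloor$ moves are forced, so such a return has probability $O(T^22^{-r'/2})$. This proves \eqref{accident}.

The event $\mathcal E$ that $u_{3T}$ is special has probability $(1+O(1/N))\pi_*$. Reversing time on $\mathcal E$ gives the same process with $V_1$ and $V_2$ interchanged. On $\mathcal E$ the moves trace an augmenting path, unless one of the following happens.

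(i) There is no move. This has probability $2^{-3T}$.

(ii) The walk or its reversal has an accident in its first $2T$ steps. By mixing during the remaining $T$ steps, this occurs together with $\mathcal E$ with probability $O(\beta\pi_*)$.

(iii) We have $u_i=u_{i'}$ for some $i<T$ and $i'>2T$, and this node is ordinary. For given $i,i'$, the return costs a factor $O(1/n)$. Deleting the part between $i$ and $i'$ leaves a walk which goes from an ordinary node to a special one, and so has an accident. Hence this case contributes $O(T^2\beta/n)=O(T^2\beta\pi_*)$.

By \eqref{aug} we conclude that $\omega\geq(1-O(T^2\beta))\pi_*$. Finally,
$$T^2\beta=O(T^3J/n+N^{8\delta_0-25\delta_0})=O(1/J).$$
\end{proof}

\section{Proof of the lower bound} \label{finish}

It remains to deal with graphs which are poor expanders. Each side of a sparse cut contributes to the entropy gap separately, and this more than pays for the losses in Proposition~\ref{fewer}. We use the higher-order Cheeger inequality. Here $\partial W$ is the set of edges leaving $W$.

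\begin{Th}[Lee, Oveis Gharan and Trevisan \cite{LOT}] \label{cheeger}
If $P$ has $R$ eigenvalues which are at least $1-\lambda$, then there are $R$ disjoint non-empty vertex sets $W$ with $|\partial W|\leq CR^2\sqrt\lambda\,|W|$.
\end{Th}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
By \eqref{transfer} and \eqref{E1}, it is enough to prove for large $n$ and all $0\leq j\leq n$ that
\begin{equation} \label{star}
m_{n-j}(G)\geq c\,E_{n,n-j}/\sqrt{\ln n}.
\end{equation}
By the same two formulas, \eqref{star} follows if $q=j/n$ satisfies
\begin{equation} \label{twostar}
D_G(q)\geq\frac12\ln\frac1{(q+1/N)\ln N}-C.
\end{equation}
If $G$ is not thin, then \eqref{twostar} holds for all $q$. So let $G$ be thin.

Assume first that every component of $G$ has at least $N^\alpha$ vertices. We show that
\begin{equation} \label{claim}
\text{\eqref{twostar} holds for $q\geq N^{15\delta_0-1}$, and \eqref{star} holds for $j\leq J$.}
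\end{equation}

\emph{Case 1: only one eigenvalue of $P$ exceeds $1-N^{-\delta_0}$.} Proposition~\ref{many} gives \eqref{twostar} for $q\geq N^{-3\delta_0}$. Proposition~\ref{fewer}, with $R=1$ and $\eps=0$, extends it to $q\geq N^{15\delta_0-1}$.

Let $Y$ be the set of vertices which are not $r$-tree-like. Put $x_e=1/d$ on the edges meeting $Y$ and $x_e=(1-q)/d$ on the others, with $q$ chosen so that $\sum x_e=n-J$. Then $q=(1+O(N^{-1/2}))J/n$ and $\Delta(\x)\geq D_G(q)$. The vector $\x$ is at $\ell^1$-distance $O(JN^{-1/2})$ from the constant vector with the same sum, and all its non-zero $q_v$ are at least $c/N$. Hence
$$S_B(\x)=2n\G_d(1-J/n)+O(JN^{-1/2}\ln N),$$
and the error term tends to $0$. Lemma~\ref{coefficient} and \eqref{E1} give $a_J\geq cE_{n,n-J}/\sqrt{\ln n}$. For $j\leq J$, Proposition~\ref{switch} and \eqref{E2} now yield
$$m_{n-j}(G)\geq a_j\geq c\,a_J\prod_{i=j+1}^J\frac{d^2i^2}{(d-1)n^2}\geq c\,\frac{E_{n,n-j}}{\sqrt{\ln n}}.$$

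\emph{Case 2: at least two eigenvalues exceed $1-N^{-\delta_0}$.} We prove \eqref{twostar} for all $q$. Let $0<\beta\leq\alpha$, and let $W$ be a non-empty set with $|\partial W|\leq N^{-\beta}|W|$. Then $|W|\geq N^\beta$, since either $|\partial W|\geq1$ or $W$ is a union of components. So Proposition~\ref{many} applies to the induced subgraph, and it gives
\begin{equation} \label{piece}
D_{G[W]}(N^{-\alpha\beta/5})\geq\frac{\alpha\beta}{10}\ln N-C\ln\ln N.
\end{equation}
Put $\tau=\alpha\delta_0/15$. Theorem~\ref{cheeger} provides a set $W$ as above with $\beta=\delta_0/3$ and $|W|\leq N/2$. Apply \eqref{piece} to $W$ and to its complement. By Lemma~\ref{monotone},
\begin{equation} \label{surplus}
D_G(N^{-\tau})\geq\tau\ln N-C\ln\ln N.
\end{equation}

For $q\geq N^{-\tau}$, inequality \eqref{twostar} follows from Proposition~\ref{many}. So let $q\leq N^{-\tau}$. Put $\delta=\tau/30$ and $R=\lceil60/(\alpha\delta)\rceil$. If more than $R$ eigenvalues exceed $1-N^{-\delta}$, then Theorem~\ref{cheeger} gives $R$ disjoint sets to which \eqref{piece} applies with $\beta=\delta/3$. Then $D_G(q)\geq\ln N$, which is enough.

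Otherwise use Proposition~\ref{fewer} with $\eps=\tau/8$, $q_2=N^{-\tau}$ and $q_1=\max(q,N^{\tau/2-1})$. Together with \eqref{surplus} it gives
$$D_G(q)\geq\frac12\ln\frac1{q+1/N}+\left(\tau-\frac\tau2-\frac\tau4-\frac\tau8\right)\ln N-C\ln\ln N.$$
This implies \eqref{twostar}, and \eqref{claim} is proved.
\medskip

Finally, let $G$ be any thin graph. Delete the components which contain no $r$-tree-like vertex. By \eqref{thin}, the remaining graph $G'$ has $N'=2n'\geq N-\sqrt N$ vertices. Its components have at least $2^r\geq N^\alpha$ vertices each. So $G'$ satisfies \eqref{claim}, whether it is thin or not.

If $j>J(N')$, then $j/n\geq(N')^{15\delta_0-1}$, and \eqref{twostar} for $G$ follows from $D_G\geq D_{G'}$. If $j\leq J(N')$, then Theorem~\ref{Schrijver} for the deleted components, together with \eqref{E2}, gives
$$m_{n-j}(G)\geq s_d^{\,n-n'}m_{n'-j}(G')\geq c\left(\frac{n'}n\right)^{2j}\frac{E_{n,n-j}}{\sqrt{\ln n}}.$$
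Here $(n'/n)^{2j}=1-o(1)$, so \eqref{star} holds in all cases.
\end{proof}

\end{document}
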